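\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathrm e}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\mathbf 1}

\title{Optimal Matroid Intersection Prophets\\ against Almighty Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the optimal prophet inequality for the
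intersection of $q$ matroids against an almighty ordering adversary.
The best guarantee is a $\Theta(1/q)$ fraction of the expected offline
optimum. The strongest impossibility result previously known was
$O(\log q/q)$. For the ex-ante relaxation we also find the leading
constant: the best guarantee is $(1+o(1))/(\ee q)$. Since $1/(q+1)$ is
achievable in a fixed order, the almighty adversary costs asymptotically
a factor $\ee$, although it costs nothing for a single matroid.

Both impossibility results hold for partition matroids and for all
online algorithms. Their common source is a lemma showing that, on
layered instances, an algorithm can do little better than to choose its
acceptable elements before any value is revealed.

On the algorithmic side, fixed thresholds and fixed stricter matroids
give a $(q-1)^{q-1}/q^q$ fraction of the ex-ante value on every
$q$-matchoid with $q\geq2$. For two matroids this raises the guarantee
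from $4/27$ to $1/4$. The same construction gives the optimal $1/2$ for
one matroid and applies to correlated delegation.
\end{abstract}

\section{Introduction}

A prophet inequality compares an algorithm that selects among independent
random values as they arrive with a prophet who knows all of them in
advance. Under one matroid constraint, the algorithm can secure half of
the prophet's expected value, and no more~\cite{KW12}. Many allocation
problems impose several constraints at once. Kleinberg and
Weinberg~\cite{KW12} proved a guarantee of $1/(4q-2)$ for the
intersection of $q$ matroids, and the correct dependence on $q$ has been
sought ever since~\cite{CCFPW22,SVW23,FPT26}.

The answer may depend on who controls the order. An \emph{almighty
adversary} chooses it after seeing all values and the algorithm's random
bits. Guarantees against this adversary are the ones that survive when
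the order is produced by an informed party, as in
delegation~\cite{BD21,BHKS25}. Abdi, Banihashem, Hajiaghayi, and
Mittal~\cite{ABHM26} recently showed that for one matroid its extra power
is worthless: one half is still achievable, even relative to the ex-ante
relaxation.

For $q$ matroids, a fixed order permits a guarantee of
$1/(q+1)$~\cite{KP26,MNV26}. Against an almighty adversary, the known
guarantee is about $1/(\ee q)$~\cite{FSZ21}, and the known impossibility
bound relative to the prophet is $O(\log q/q)$~\cite{FPT26}. This leaves
two questions. Is a linear loss in $q$ necessary? Can the almighty
adversary be handled at no cost, as it can for $q=1$? We show that the
answers are yes and no, respectively.

\subsection{Our results}

A \emph{$q$-matchoid} is a family of matroids on subsets of a finite set
$E$ in which every element belongs to at most $q$ of the matroids. A set
is feasible if it is independent in each of them. Intersections of $q$
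matroids and matchings in hypergraphs with edges of size at most $q$ are
special cases. Element $e$ has an independent value $X_e\geq0$ with a
known law. We write $\OPT$ for the largest value of a feasible set,
assume $\E[\OPT]<\infty$, and write $\EA\geq\E[\OPT]$ for the ex-ante
relaxation. The reward of an algorithm in the order $\pi$ is $\ALG(\pi)$.

\begin{theorem}[A linear loss is necessary]\label{thm:linear}
There is an absolute constant $C$ with the following property. For every
$q$, there is an instance whose constraint is the intersection of $q$
unit-capacity partition matroids and on which every online algorithm has
\[
 \E\Bigl[\min_\pi\ALG(\pi)\Bigr]\leq\frac Cq\,\E[\OPT].
\]
\end{theorem}

\begin{theorem}[The ex-ante constant]\label{thm:sharp}
As $q\to\infty$, there are instances of the same kind on which every
online algorithm has
\[
 \E\Bigl[\min_\pi\ALG(\pi)\Bigr]\leq\frac{1+o(1)}{\ee q}\,\EA.
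\]
\end{theorem}

Neither theorem restricts the algorithm to be greedy, deterministic, or
efficient. All values have two-point laws. For the matching guarantee, put
\[
 \alpha_1=\frac12,\qquad
 \alpha_q=\frac1q\Bigl(1-\frac1q\Bigr)^{q-1}\quad(q\geq2),
\]
so that $\alpha_q>1/(\ee q)$ for every $q$.

\begin{theorem}[Almighty prophet inequality for matchoids]\label{thm:alg}
For every $q$-matchoid there is a deterministic online algorithm with
\[
 \E\Bigl[\min_\pi\ALG(\pi)\Bigr]\geq\alpha_q\,\EA\geq\alpha_q\,\E[\OPT].
\]
It fixes one threshold per element and one stricter matroid per
constraint in advance, and then accepts greedily.
\end{theorem}

Thus, for both intersections and matchoids, the optimal ratio is
$\Theta(1/q)$ relative to the prophet and $(1+o(1))/(\ee q)$ relative to
the ex-ante value. The case $q=1$ of Theorem~\ref{thm:alg} is the
guarantee of~\cite{ABHM26}. For $q\geq2$, the constant $\alpha_q$ equals
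the guarantee of~\cite{FSZ21} for $q-1$ matroids. For example,
$\alpha_2=1/4$ replaces $4/27$ for two matroids and $1/(2\ee)$ for graph
matchings.

\paragraph{Optimality and computation.}
We do not determine the leading constant relative to the prophet, and we
do not show that $\alpha_q$ is optimal for any fixed $q\geq2$. The
impossibility proofs use the adversary's knowledge of future values and
of the random bits. They give no new bound for a fixed order. The
thresholds in Theorem~\ref{thm:alg} come from a fixed point, and we make
no claim about the time needed to find them.

\subsection{Related work and the role of the model}

\paragraph{Lower bounds for matroid intersection.}
The construction of~\cite{KW12} forces a loss of $\Omega(\sqrt q)$, which
Saxena, Velusamy, and Weinberg~\cite{SVW23} improved to
$q^{1/2+\Omega(1/\log\log q)}$. Fotakis, Platanos, and
Tolias~\cite{FPT26}, building on Rubinstein and Singla~\cite{RS26},
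reached $\Omega(q/\log q)$. All three results hold in a fixed order.
From~\cite{FPT26} we take the use of geometrically scaled levels in which
valuable elements randomly claim resources of less valuable ones. Our
adversary, and the patterns in which resources are claimed, are
different. Relative to the ex-ante value, a linear loss already follows
from integrality gaps; the content of Theorem~\ref{thm:sharp} is the
factor $\ee$.

\paragraph{Prophets and contention resolution.}
The guarantee $1/(q+1)$ in a fixed order is due to Correa et
al.~\cite{CCFPW22} for partition matroids, to Kalantarzadeh and
Pashkovich~\cite{KP26} for intersections, and to MacRury, Nuti, and
Vondr\'ak~\cite{MNV26} for matchoids with the ex-ante benchmark. The
greedy contention resolution schemes of Feldman, Svensson, and
Zenklusen~\cite{FSZ21} tolerate an almighty adversary and give
$q^q/(q+1)^{q+1}$. Theorem~\ref{thm:sharp} shows that their constant is
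asymptotically optimal. This does not follow from limits on per-element
guarantees, such as that of Livanos~\cite{Livanos22}: already for one
matroid, total value is easier to protect than every element.

\paragraph{Sources of the techniques.}
The algorithm uses the chain decomposition and the forced-element
argument of~\cite{ABHM26}, with a different choice of weights. The
decomposition is a principal partition~\cite{Fujishige80}. Choosing a
threshold by the probability that it is met goes back to
Samuel-Cahn~\cite{SC84}. Fixed-point prices appear in~\cite{CCFPW22}, and
constraints are combined through positive correlation in~\cite{FSZ21}.
Our argument across scales is in the spirit of Drucker's work on
predicting averages~\cite{Drucker13}.

\paragraph{Organization.}
Section~\ref{sec:approach} gives an overview, and
Section~\ref{sec:prelim} sets up the model.
Sections~\ref{sec:decomp} and~\ref{sec:reward} prove
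Theorem~\ref{thm:alg}. Section~\ref{sec:filter} reduces online algorithms
to fixed filters. Sections~\ref{sec:linear} and~\ref{sec:sharp} then
prove Theorems~\ref{thm:linear} and~\ref{thm:sharp}.
Section~\ref{sec:delegation} treats delegation.

\section{Our approach and techniques}\label{sec:approach}

\subsection{Protecting every element at once}

\paragraph{Control the probability of being spanned.}
Consider first a hypergraph matching. Give each vertex a price, and call
an edge eligible if its value covers the prices of its vertices. Choose
the prices so that every vertex meets an eligible edge with probability
at most $u$, with equality when its price is positive. An eligible edge
with no eligible neighbor belongs to every maximal matching, so we
collect a $(1-u)^q$ fraction of the value in excess of the prices. A
vertex is covered by every maximal matching if one of its eligible edges
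has no competitor at its other vertices. Thus we collect a
$u(1-u)^{q-1}$ fraction of the prices.

\paragraph{Randomize the decomposition.}
For one matroid, it is enough to bound the probability of being spanned
on average over the elements. For several matroids it is not, because
each element might be spanned with certainty in one of them. We need a
bound for every element. We attach a multiplier to each of these
requirements and let the multipliers determine both the prices and a
chain of flats. At a fixed point, a random chain satisfies every
requirement, and the tight requirements pay for the prices.

\subsection{From online algorithms to fixed filters}

The adversary can present any element at a moment when the algorithm
would reject it. Hence the algorithm must keep an element acceptable
continuously if it is to gain from it. But an acceptable element of small
value can be presented just before a conflicting element of large value.
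Up to small errors, the algorithm therefore only chooses a set, which we
call a \emph{filter}. It earns the value of an element of the filter only
when no less valuable neighbor in the filter is active.

\paragraph{Defeat every filter.}
Suppose that each element conflicts with about $q$ random elements of
lower levels. A filter that keeps a fraction $u$ everywhere earns about
$u\ee^{-qu}\leq1/(\ee q)$ of the total value. A filter can try to improve
on this in two ways. It can keep bursts of consecutive levels. It can
also keep only those elements whose random conflicts avoid the places
where it keeps the most.

For Theorem~\ref{thm:linear}, every element has conflicts at
$\Theta(\log q)$ different distances between levels. An entropy argument
shows that a filter of significant size is balanced at a constant
fraction of these distances. For Theorem~\ref{thm:sharp}, projective
planes force the useful part of a filter to be spread thinly, so there is
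little to avoid. We then choose the distances geometrically, which turns
the gain from bursts into a telescoping sum.

\section{Model and preliminaries}\label{sec:prelim}

\subsection{Matroid notation}

We write $r_M$ and $\cl_M$ for rank and closure, $M|U$ for restriction,
$M/F$ for contraction, and $x(A)=\sum_{e\in A}x_e$. The polytope $P(M)$
consists of the vectors $x\geq0$ with $x(A)\leq r_M(A)$ for all $A$.

Let $M$ be a loopless matroid on $W\neq\varnothing$. A \emph{chain} is a
sequence of flats
$\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=W$. Its
\emph{blocks} are $U_j=F_j\setminus F_{j-1}$. The minor
$N_j=(M/F_{j-1})|U_j$ is loopless and has rank $d_j\geq1$. We identify
the chain with the direct sum $N=\bigoplus_jN_j$. By submodularity,
\begin{equation}\label{eq:rank}
 r_M(A)=\sum_j\bigl(r_M(A\cap F_j)-r_M(A\cap F_{j-1})\bigr)
 \geq\sum_jr_{N_j}(A\cap U_j).
\end{equation}
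In particular, sets independent in $N$ are independent in $M$.

\subsection{Values and arrival order}

The matchoid consists of matroids $M_i$ on sets $E_i\subseteq E$. Put
$I(e)=\{i:e\in E_i\}$, so $|I(e)|\leq q$. A set $S$ is feasible if
$S\cap E_i$ is independent in $M_i$ for every $i$. We delete every
element that is a loop of some $M_i$, and then every empty matroid. This
changes neither benchmark, and afterwards $\E X_e\leq\E[\OPT]<\infty$.

Each element arrives once and reveals its value. The algorithm accepts
or rejects it at once, keeping its accepted set feasible. In
$\E[\min_\pi\ALG(\pi)]$, the expectation is over both the values and the
random bits, and the order may depend on both.

\subsection{The ex-ante relaxation}

The number $\EA$ is the supremum of $\sum_e\E[X_ea_e(X_e)]$ over
measurable functions $a_e$ with values in $[0,1]$ such that
$(\E a_e(X_e))_{e\in E_i}\in P(M_i)$ for every $i$. Taking $a_e(X_e)$ to
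be the conditional probability that $e$ is in a canonical optimum shows
that $\EA\geq\E[\OPT]$.

\subsection{Standard tools}

Harris's inequality~\cite{Harris60} states that, for a random set whose
elements are included independently, the probability of an intersection
of decreasing events is at least the product of their probabilities.
Kakutani's theorem~\cite{Kakutani41} states that a correspondence from a
nonempty compact convex subset of $\R^n$ to itself has a fixed point if
its graph is closed and its values are nonempty and convex. Finally, if
$S=\sum_lS_l$ is a sum of independent nonnegative variables, then for
$a>0$~\cite{Maurer03},
\begin{equation}\label{eq:tail}
 \Prb[S\leq\E S-a]\leq\exp\Bigl(-\frac{a^2}{2\sum_l\E S_l^2}\Bigr).
\end{equation}

\section{Decomposition and selection rule}\label{sec:decomp}

\subsection{From weights to prices}

Let $M$ be a loopless matroid on $W$ and let $\omega\in\R_{\geq0}^W$.
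Given a chain, put $\tau_j=\omega(U_j)/d_j$. The chain is
\emph{compatible} with $\omega$ if
\[
 \tau_1\geq\dots\geq\tau_k
 \qquad\text{and}\qquad
 \omega(A)\leq\tau_jr_{N_j}(A)\quad(1\leq j\leq k,\ A\subseteq U_j).
\]
It then assigns the \emph{price} $t_e=\tau_j$ to each $e\in U_j$.

\begin{lemma}\label{lem:prices}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every $\omega$ has a compatible chain. For each chain, the set of
weights compatible with it is closed.
\item All chains compatible with $\omega$ give the same price vector
$t=t(\omega)$. It is continuous in $\omega$, and $t_e\geq\omega_e$.
\item Every $x\in P(M)$ satisfies $\sum_et_ex_e\leq\omega(W)$.
\item If $N$ is compatible with $\omega$ and $B$ is a basis of
$R\subseteq W$ in $N$, then $\omega(\cl_N(R))\leq t(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U_1$ be inclusion-wise maximal among the nonempty sets that
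maximize $\omega(A)/r_M(A)$, and let $\tau_1$ be the maximum. Taking a
closure keeps the rank and does not reduce the weight, so $U_1$ is a
flat. For $A\subseteq W\setminus U_1$,
\[
 \omega(A)=\omega(U_1\cup A)-\omega(U_1)\leq\tau_1r_{M/U_1}(A).
\]
Repeating the construction in the loopless matroid $M/U_1$ therefore
yields a compatible chain. For a fixed chain, compatibility is a finite
system of weak linear inequalities in $\omega$.

(ii) Fix a compatible chain and $\theta\geq0$. By~\eqref{eq:rank},
\[
 \omega(A)-\theta r_M(A)\leq\sum_j(\tau_j-\theta)r_{N_j}(A\cap U_j)
 \leq\sum_{j:\tau_j\geq\theta}(\tau_j-\theta)d_j.
\]
The set $\{e:t_e\geq\theta\}$ is one of the $F_j$ and attains equality.
A set that meets any other block does not, since the $N_j$ are loopless.
Hence $\{e:t_e\geq\theta\}$ is the largest maximizer of
$\omega(A)-\theta r_M(A)$, which does not depend on the chain. The map
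$t$ is linear on each of finitely many closed sets covering
$\R_{\geq0}^W$, so it is continuous. Compatibility applied to a singleton
gives $t_e\geq\omega_e$.

(iii) With $\tau_{k+1}=0$,
\[
 \sum_et_ex_e=\sum_j(\tau_j-\tau_{j+1})x(F_j)
 \leq\sum_j(\tau_j-\tau_{j+1})r_M(F_j)=\sum_j\tau_jd_j=\omega(W).
\]

(iv) The set $\cl_N(R)\cap U_j$ has rank $|B\cap U_j|$ in $N_j$, so its
weight is at most $\tau_j|B\cap U_j|$. Sum over $j$.
\end{proof}

\subsection{Choosing the weights}

Given $z\in[0,1]^E$, let $R$ contain each $e$ independently with
probability $z_e$. Given a distribution $\mu_i$ over the chains of each
$M_i$, draw $N^i$ from $\mu_i$, independently for different $i$ and
independently of $R$. For $e\in E_i$, define
\[
 G_e^i=\bigl\{e\notin\cl_{N^i}\bigl((R\cap E_i)\setminus\{e\}\bigr)\bigr\},
 \qquad \sigma_e^i=1-\Prb(G_e^i).
\]
Given weights $\omega^i\in\R_{\geq0}^{E_i}$, let $t^i$ be their prices in
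$M_i$ and put $T_e=\sum_{i\in I(e)}t_e^i$.

\begin{lemma}\label{lem:fixed}
For every $u\in(0,1)$, there are $z$, $(\mu_i)$, and $(\omega^i)$ such
that:
\begin{enumerate}[label=(\alph*)]
\item $\Prb[X_e>T_e]\leq z_e\leq\Prb[X_e\geq T_e]$ for every $e$;
\item $\mu_i$ is supported on chains compatible with $\omega^i$;
\item $\sigma_e^i\leq u$ for every $e\in E_i$, with equality if
$\omega_e^i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $H>0$ with $\sum_e\Prb[X_e\geq H]<u$, and restrict all weights to
$[0,H]$. Map a triple $(z,\mu,\omega)$ to the set of triples
$(z',\mu',\omega')$ in which $z'$ and $\mu'$ satisfy (a) and (b) for the
weights $\omega$, and each $(\omega')_e^i$ maximizes
$a(\sigma_e^i-u)$ over $a\in[0,H]$. Here $\sigma_e^i$ is computed from
$z$ and $\mu_i$.

These sets are nonempty and convex. The graph is closed by
Lemma~\ref{lem:prices}(i) and (ii), because $\sigma_e^i$ is a polynomial
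in $z$ and $\mu_i$, and because $\Prb[X_e>T]$ and $\Prb[X_e\geq T]$ are
lower and upper semicontinuous in $T$, respectively. Kakutani's theorem
gives a fixed point. It satisfies (a) and (b), and $\sigma_e^i<u$ implies
$\omega_e^i=0$.

Suppose $\sigma_e^i>u$. Then $\omega_e^i=H$, so $t_e^i\geq H$. In every
compatible chain, each element $f$ in the block of $e$ has $T_f\geq H$,
and hence $z_f\leq\Prb[X_f\geq H]$. Since $e$ is not a loop, it can be
spanned only if $R$ meets this block. This has probability less than $u$,
a contradiction. Thus (c) holds.
\end{proof}

\subsection{Online selection}

Fix $u\in(0,1/2]$ and the objects of Lemma~\ref{lem:fixed}. The algorithm
is as follows.
\begin{enumerate}
\item Before the first arrival, draw the chains $N^i$. For each $e$, also
toss an independent coin that decides whether a tie $X_e=T_e$ counts.
Call $e$ \emph{eligible} if $X_e>T_e$ or if it has a tie that counts. By
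(a), the coin can be biased so that $e$ is eligible with probability
$z_e$.
\item Accept an arriving element $e$ if it is eligible and adding it
keeps the accepted set independent in $N^i$ for every $i\in I(e)$.
\end{enumerate}
The eligible set is distributed as $R$, and we denote it by $R$. Call
$S\subseteq R$ \emph{admissible} if every $S\cap E_i$ is independent in
$N^i$. Admissible sets are feasible by~\eqref{eq:rank}. In every order,
the algorithm returns a maximal admissible set.

\section{Expected reward}\label{sec:reward}

Put $\Delta=\sum_e\E[(X_e-T_e)_+]$ and $\Omega=\sum_i\omega^i(E_i)$.

\subsection{A bound for every maximal admissible set}

\begin{lemma}\label{lem:reward}
With the minimum taken over maximal admissible sets,
\[
 \E\Bigl[\min_SX(S)\Bigr]\geq(1-u)^q\Delta+u(1-u)^{q-1}\Omega.
\]
\end{lemma}

\begin{proof}
Every admissible set satisfies
\[
 X(S)=\sum_{e\in S}(X_e-T_e)_++\sum_it^i(S\cap E_i).
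\]
We bound each term from below by a quantity that does not depend on $S$.
If $S$ is maximal and $e\in R\setminus S$, then
$e\in\cl_{N^i}(S\cap E_i)$ for some $i\in I(e)$, and $G_e^i$ fails for
this $i$.

\emph{Excess.} If $X_e>T_e$ and $G_e^i$ holds for all $i\in I(e)$, it
follows that $e\in S$. These events are independent of $X_e$. Given the
chains, they are decreasing in $R$, and the conditional probability of
$G_e^i$ depends only on $N^i$. Apply Harris's inequality and then average
over the independent chains. The events hold together with probability
at least $\prod_{i\in I(e)}(1-\sigma_e^i)\geq(1-u)^q$. This accounts for
$(1-u)^q\Delta$.

\emph{Prices.} Fix $i$ and an ordering of $E$. Let $B$ consist of the
elements of $R\cap E_i$ that are not spanned in $N^i$ by earlier elements
of $R\cap E_i$. It is a basis of $R\cap E_i$ in $N^i$. By
Lemma~\ref{lem:prices}(iv) and Lemma~\ref{lem:fixed}(c),
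\begin{equation}\label{eq:paid}
 \E[t^i(B)]\geq\E\bigl[\omega^i(\cl_{N^i}(R\cap E_i))\bigr]
 \geq\sum_{e\in E_i}\omega_e^i\sigma_e^i=u\,\omega^i(E_i).
\end{equation}
Let $B'$ consist of those $e\in B$ for which $G_e^{i'}$ holds for every
$i'\in I(e)\setminus\{i\}$. Such an element is either in $S$ or blocked
in $N^i$. Thus $B'$ is independent in $N^i$ and is spanned by
$S\cap E_i$. Since $N^i$ is a direct sum, $S$ has at least as many
elements as $B'$ in each block. Prices are constant on blocks, so
$t^i(S\cap E_i)\geq t^i(B')$.

The event that $e$ is not spanned by earlier eligible elements is also
decreasing in $R$ and independent of the eligibility of $e$. Given the
chains, its probability depends only on $N^i$. The same use of Harris's
inequality gives $\Prb[e\in B']\geq(1-u)^{q-1}\Prb[e\in B]$. The prices
are deterministic, so~\eqref{eq:paid} yields
$\E[t^i(B')]\geq u(1-u)^{q-1}\omega^i(E_i)$. Sum over $i$.
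\end{proof}

\subsection{Comparison with the ex-ante benchmark}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $(a_e)$ be feasible for the relaxation and put $x_e=\E a_e(X_e)$.
Since $X_ea_e(X_e)\leq T_ea_e(X_e)+(X_e-T_e)_+$,
Lemma~\ref{lem:prices}(iii) gives
\[
 \sum_e\E[X_ea_e(X_e)]\leq\sum_i\sum_{e\in E_i}t_e^ix_e+\Delta
 \leq\Omega+\Delta.
\]
Hence $\EA\leq\Omega+\Delta$. Take $u=\min\{1/2,1/q\}$. Then
$(1-u)^q\geq u(1-u)^{q-1}=\alpha_q$, and Lemma~\ref{lem:reward} gives
$\E[\min_SX(S)]\geq\alpha_q\EA$. The chains and coins are independent of
the values, so some fixed outcome of them satisfies the same inequality.
Fixing that outcome makes the algorithm deterministic.
\end{proof}

\section{Reduction to fixed filters}\label{sec:filter}

Both hard instances have the following form. There are at most $q$
\emph{parts}, each a set of \emph{resources}. Every element uses at most
one resource from each part, and a set is feasible if no two of its
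elements share a resource. This is an intersection of $q$ unit-capacity
partition matroids, some of which may be free.

Element $e$ is \emph{active} with probability $p_e$, in which case its
value is $w_e>0$. Otherwise its value is zero. Every element has an
integer \emph{level} and a designated set $\mathcal B(e)$ of
\emph{blockers}. Each blocker has a strictly lower level than $e$ and
shares a resource with it. For a filter $K\subseteq E$, define
\[
 s_e(K)=\prod_{f\in\mathcal B(e)\cap K}(1-p_f),
 \qquad
 \Gamma=\sum_ep_e\sum_{f\in\mathcal B(e)}p_fw_f.
\]

\begin{lemma}\label{lem:filter}
Every online algorithm satisfies
\begin{equation}\label{eq:filter}
 \E\Bigl[\min_\pi\ALG(\pi)\Bigr]
 \leq\Gamma+\max_{K\subseteq E}\sum_{e\in K}w_ep_es_e(K).
\end{equation}
Suppose in addition that $E$ is partitioned into groups $\gamma$, where
the elements of $\gamma$ pairwise share resources and have a common
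weight $w_\gamma$. Then, for every $\Lambda\geq1$,
\begin{equation}\label{eq:capped}
 \E\Bigl[\min_\pi\ALG(\pi)\Bigr]
 \leq\Gamma+\ee^{1-\Lambda}\sum_\gamma w_\gamma
 +\max_{K\subseteq E}\sum_\gamma w_\gamma
 \min\Bigl\{\Lambda,\sum_{e\in K\cap\gamma}p_es_e(K)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on the random bits, so that the algorithm is deterministic. We
build an order while inspecting the values gradually. Let $U$ be the set
of uninspected elements, initially $E$, and let $K$ be initially empty.
An element leaves $U$ when it is inspected. Give each element a turn, in
a fixed order of nonincreasing level. The turn of $e$ has three steps.
\begin{enumerate}
\item While some $f\in U$ would be rejected if it were presented next
with value $w_f$, inspect one such $f$ and present it with its true value.
\item If $e\notin U$, end the turn. Otherwise add $e$ to $K$ and inspect
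it. If it is inactive, end the turn.
\item Inspect all of $\mathcal B(e)\cap U$. If one of these elements is
active, present one active blocker and then present $e$. If none is
active, present $e$ and call it \emph{conceded}.
\end{enumerate}
After the last turn, present all remaining elements. Every choice depends
only on inspected values. Given the history, the values in $U$ therefore
retain their original product law.

Step 1 earns nothing. When it ends, any element of $U$ that is presented
next and is active will be accepted. Hence the blocker presented in Step
3 is accepted, and $e$ must then be rejected. Likewise, a conceded element
is accepted. All reward comes from conceded elements or from blockers of
active elements. The latter have expected total value at most $\Gamma$.

Let $\chi_e$ be the conditional probability that $e$ is conceded, given
the history at the end of Step 1 of its turn. It is zero if $e\notin U$,
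and otherwise equals $p_e\prod_{f\in\mathcal B(e)\cap U}(1-p_f)$. From
now on $K$ denotes the final set. A blocker of $e$ that belongs to $K$ is
still uninspected at its own turn, which comes later, so it belongs to
$U$ in this product. Consequently, in every realization,
\begin{equation}\label{eq:pathwise}
 \chi_e\leq\ind_{\{e\in K\}}\,p_es_e(K).
\end{equation}
The expected conceded value is $\E\sum_ew_e\chi_e$, which
proves~\eqref{eq:filter}.

For the second bound, fix a group and put
$\chi(\gamma)=\sum_{e\in\gamma}\chi_e$. After a concession in $\gamma$,
the next execution of Step 1 removes the rest of $\gamma$ from $U$. All
later terms of the sum are then zero. Since $(1-x)\ee^x\leq1$, the
exponential of the partial sum, multiplied by the indicator of no
concession so far in $\gamma$, is a nonnegative supermartingale starting
at one. If $\chi(\gamma)>a\geq1$, then just before the last positive term
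the partial sum exceeds $a-1$ and no concession has occurred. The maximal
inequality gives $\Prb[\chi(\gamma)>a]\leq\ee^{1-a}$. Thus
$\E\chi(\gamma)\leq\E\min\{\Lambda,\chi(\gamma)\}+\ee^{1-\Lambda}$.
Multiply by $w_\gamma$, sum over groups, and use~\eqref{eq:pathwise}.
\end{proof}

\section{A linear loss relative to the prophet}\label{sec:linear}

\subsection{Construction}

We may assume $q\geq32$. Put
\[
 D=\lceil4\log_2q\rceil,\qquad J=\lfloor q/D\rfloor,\qquad
 L=2^D,\qquad Q=q^3.
\]
Then $q/2\leq JD\leq q$. The parts are the pairs
$(k,j)\in[D]\times[J]$. The levels are $b=0,\dots,L-1$, with binary
digits $b_1\dots b_D$, most significant first. Level $b$ has
$n_b=Q^{L-b}$ \emph{anchors}. When $b_k=0$, each anchor $v$ of level $b$
owns a resource $(v,k,j)$ in part $(k,j)$ for every $j$.

When $b_k=1$, let $W_k(b)$ be the set of the $2^{D-k}$ levels that begin
with $b_1\dots b_{k-1}0$. All of them are lower than $b$. A \emph{random
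list} for level $b$ has an independent \emph{target} $v_{kj}$ for every
pair $(k,j)$ with $b_k=1$. It is drawn by choosing a uniform level in
$W_k(b)$ and then a uniform anchor of that level.

There is one element $e$ for each anchor $v$ and each possible list for
its level $b$. In part $(k,j)$ it uses $(v,k,j)$ if $b_k=0$ and
$(v_{kj},k,j)$ if $b_k=1$. Its weight is $1/n_b$, and $p_e$ is the
probability of its list. Thus the probabilities at each anchor sum to
one. The blockers of $e$ are all elements at its targets. An element at
$v_{kj}$ uses $(v_{kj},k,j)$, as required. There are at most $q$ targets,
and their weights are at most $w_e/Q$, so $\Gamma\leq Lq/Q$.

\begin{lemma}\label{lem:opt}
The instance has $\E[\OPT]\geq L/2$.
\end{lemma}

\begin{proof}
At every anchor with an active element, choose the first one in a fixed
order. An anchor has a choice with probability at least $1-1/\ee$.
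Discard a choice if it shares a resource with an active element at
another anchor of the same or a higher level. The remaining choices are
feasible.

Condition on the choice at one anchor, and consider one of its resources,
owned at level $a$. An element that causes a discard through this
resource has level above $a$. At each such anchor, the elements using the
resource have total probability at most $1/n_a$. The resource therefore
causes a discard with probability at most
$\sum_{b>a}n_b/n_a\leq2/Q$. Each level contributes at least
$(1-1/\ee)(1-2q/Q)\geq1/2$ in expectation.
\end{proof}

\subsection{The value of a filter}

Fix a filter $K$. Let $u_v\in[0,1]$ be the total probability of the
elements of $K$ at anchor $v$. Call $v$ \emph{large} if $u_v>1/q$. Its
\emph{class} is the integer $c(v)\geq0$ with
$2^{-c(v)-1}<u_v\leq2^{-c(v)}$. There are at most $q$ classes.

For a large anchor $v$ and a random list for its level, let $S_v$ be the
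sum of $u_{v_{kj}}$ over those targets that are large and have class at
least $c(v)$. Put $A_v=\E S_v$. The next lemma shows that the filter
gains little by choosing which lists to keep.

\begin{lemma}\label{lem:select}
For a large anchor $v$, the elements of $K$ at $v$ whose targets are
distinct satisfy $\sum_ep_es_e(K)\leq3u_v\ee^{-A_v/16}$.
\end{lemma}

\begin{proof}
The sum is at most $u_v$, which suffices if $A_v<16$. Let $A_v\geq16$ and
write $c=c(v)$. A list with distinct targets has $s_e(K)\leq\ee^{-S_v}$.
The terms of $S_v$ are independent and lie in $[0,2^{-c}]$, so
\eqref{eq:tail} gives
\[
 \Prb[S_v\leq A_v/2]\leq\exp(-2^cA_v/8)
 \leq\ee^{-2^c}\ee^{-A_v/16}\leq u_v\ee^{-A_v/16}.
\]
The last step uses $\ee^{-2^c}\leq2^{-c-1}$. The remaining lists kept by
$K$ contribute at most $u_v\ee^{-A_v/2}$.
\end{proof}

\begin{lemma}\label{lem:scales}
For $\lambda\geq1$, let $V_\lambda$ be the set of large anchors with
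$A_v\leq\lambda$. Writing $b(v)$ for the level of $v$,
\[
 Y:=\sum_{v\in V_\lambda}\frac{u_v}{n_{b(v)}}\leq\frac{512\lambda L}q.
\]
\end{lemma}

\begin{proof}
We may assume $Y\geq L/q$. Let $y(b,c)\leq1$ be the contribution to $Y$
of level $b$ and class $c$. For a binary string $\beta$, let $y(\beta,c)$
be the sum of $y(b,c)$ over the levels beginning with $\beta$. Define
\[
 \theta_k=\frac1Y\sum_{\beta\in\{0,1\}^{k-1}}\sum_c
 \min\{y(\beta0,c),\,y(\beta1,c)\}.
\]

Draw $(b,c)$ with probability $y(b,c)/Y$, and measure entropy in bits.
No outcome has probability above $1/Y$, and $c$ takes at most $q$ values.
Hence
\[
 \sum_{k=1}^D\mathrm H(b_k\mid b_1,\dots,b_{k-1},c)=\mathrm H(b\mid c)
 \geq\log_2Y-\log_2q\geq D-2\log_2q\geq\frac D2.
\]
A bit whose less likely value has probability $x$ has entropy at most
$2\sqrt x$. By concavity, the $k$th summand is at most
$2\sqrt{\theta_k}$. The average of $\sqrt{\theta_k}$ is therefore at
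least $1/4$, and so $\sum_k\theta_k^2\geq D/256$.

Now count in $A_v$ only the targets that lie in $V_\lambda$. This gives
\[
 \lambda Y\geq\sum_{v\in V_\lambda}\frac{u_vA_v}{n_{b(v)}}
 \geq\sum_{k=1}^D\frac J{2^{D-k}}\sum_{\beta\in\{0,1\}^{k-1}}
 \sum_{c\leq c'}y(\beta1,c)\,y(\beta0,c').
\]
The innermost sum is at least
$\frac12\bigl(\sum_c\min\{y(\beta0,c),y(\beta1,c)\}\bigr)^2$. By
Cauchy--Schwarz, its sum over $\beta$ is at least $(\theta_kY)^2/2^k$.
Thus
\[
 \lambda Y\geq\frac{JY^2}L\sum_k\theta_k^2\geq\frac{JD\,Y^2}{256L}
 \geq\frac{qY^2}{512L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We bound $\sum_{e\in K}w_ep_es_e(K)$. Anchors that are not large
contribute at most $L/q$. A random list repeats a target with probability
at most $q^2/Q=1/q$, so such lists contribute at most $L/q$. Group the
large anchors according to the integer $\lambda\geq1$ with
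$\lambda-1\leq A_v<\lambda$. By Lemmas~\ref{lem:select}
and~\ref{lem:scales}, the remaining contribution is at most
\[
 \sum_{\lambda\geq1}3\ee^{-(\lambda-1)/16}\,\frac{512\lambda L}q=O(L/q).
\]
Since $\Gamma\leq L/q^2$, inequality~\eqref{eq:filter} bounds every
algorithm by $O(L/q)$. Lemma~\ref{lem:opt} completes the proof.
\end{proof}

\section{The sharp ex-ante constant}\label{sec:sharp}

\subsection{Construction}

Let $q$ be sufficiently large. Choose a prime
$\nu\in[q^{1/4},2q^{1/4}]$, and let $s$ be the largest prime at most
$q/(\nu+1)$. Then $\nu+1\leq s\leq q^{3/4}$, and the prime number theorem
gives $\nu s=(1-o(1))q$. Put
\[
 L=q^6,\qquad Q=q^4,\qquad \kappa=q^{-4}.
\]

A \emph{plane} has $\nu+1$ coordinates, indexed by
$\F_\nu\cup\{\infty\}$, and owns $\nu$ resources in each coordinate,
indexed by $\F_\nu$. It has a \emph{line} for each
$(\xi,\zeta)\in\F_\nu^2$. This line contains resource $\xi x+\zeta$ in
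coordinate $x\in\F_\nu$ and resource $\xi$ in coordinate $\infty$. Two
distinct lines share exactly one resource, and every resource lies on
$\nu$ lines.

Now label the coordinates by distinct elements of $\F_s$. The parts are
the $(\nu+1)s\leq q$ pairs $(x,y)$, where $x$ is such a label and
$y\in\F_s$. A plane of \emph{type} $(\xi',\zeta')\in\F_s^2$ places its
coordinate $x$ in part $(x,\xi'x+\zeta')$. Distinct types share at most
one part, and each part is used by $s$ types. Level
$b\in\{0,\dots,L-1\}$ has $n_b=s^2Q^{L-b}$ planes, divided equally among
the types. It therefore owns $n_b\nu/s$ resources in each part.

A \emph{random list} for a plane $\gamma$ of level $b$ has an independent
entry for each part not used by $\gamma$. With probability
$\kappa_{ab}=\kappa(1-\kappa)^{b-1-a}$, for $0\leq a<b$, the entry is a
uniform resource of that part owned by level $a$. With the remaining
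probability it is empty. The nonempty entries are the \emph{targets}.

There is one element for each plane, each of its lines, and each possible
list. It uses the resources of its line and its targets. Its weight is
$1/n_b$, and $p_e$ is $1/\nu$ times the probability of its list. Its
blockers are the elements whose \emph{line} contains one of its targets.
The planes serve as the groups in Lemma~\ref{lem:filter}.

Each line has total probability $1/\nu$, and each plane has total
probability $\nu$. A resource of level $a$ is used with total probability
one through lines, and with total probability at most
$\sum_{b>a}n_bs/n_a\leq2s/Q$ as a target. Selecting a
$1/(1+2s/Q)$ fraction of every active element is thus feasible ex ante.
Also, each element has at most $q$ targets, whose blockers are lighter by
a factor of at least $Q$. Therefore
\begin{equation}\label{eq:ea}
 \EA\geq(1-o(1))L\nu,\qquad \Gamma\leq L\nu q/Q=o(L/s).
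\end{equation}

\subsection{The value of a filter}

Fix a filter $K$ and put
\[
 Z=q^{1/8},\qquad \varepsilon=q^{-1/32},\qquad \Lambda=2\ln q.
\]
Let $\rho_\gamma\leq\nu$ be the total probability of $K\cap\gamma$, and
put $z_\gamma=\min\{\rho_\gamma,Z\}$. Define
\[
 y_b=\frac s{n_b}\sum_{\gamma\text{ of level }b}z_\gamma,
 \qquad m_b=\sum_{a<b}\kappa_{ab}y_a.
\]
Then $m_0=0$ and $m_{b+1}=m_b+\kappa(y_b-m_b)$. All these numbers lie in
$[0,sZ]\subseteq[0,q]$. Finally, put
\[
 \phi(m)=\ee^{2\varepsilon-(1-\varepsilon)m},\qquad
 g(m)=\phi(m)+\min\{\Lambda/Z,\ \nu\phi(m)\}.
\]

\begin{lemma}\label{lem:plane}
Every plane $\gamma$ of level $b$ satisfies
\[
 \min\Bigl\{\Lambda,\sum_{e\in K\cap\gamma}p_es_e(K)\Bigr\}
 \leq z_\gamma\,g(m_b)+2\nu q^{-2}.
\]
\end{lemma}

\begin{proof}
In every plane $\gamma'$ with $\rho_{\gamma'}>0$, scale the probabilities
of the elements of $K$ by $z_{\gamma'}/\rho_{\gamma'}\leq1$. Let
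$z_\ell\leq1/\nu$ be the scaled total on line $\ell$, and let
$u_r=\sum_{\ell\ni r}z_\ell$ for a resource $r$. In each coordinate of
$\gamma'$, the numbers $u_r$ sum to $z_{\gamma'}$. Since distinct lines
meet once,
\begin{equation}\label{eq:thin}
 \sum_{r\text{ owned by }\gamma'}u_r^2
 =z_{\gamma'}^2+\nu\sum_\ell z_\ell^2\leq(Z+1)z_{\gamma'}.
\end{equation}

Draw a random list for $\gamma$, and let $S$ be the sum of $u_r$ over its
targets. A plane of another type has at least $\nu$ coordinates in parts
not used by $\gamma$. The planes of the same type as $\gamma$ contribute
at most $Z/s$ to each $y_a$. Hence
\[
 \E S\geq\sum_{a<b}\kappa_{ab}\frac s{n_a\nu}
 \sum_{\substack{\gamma'\text{ of level }a\\\text{of another type}}}
 \nu z_{\gamma'}\geq m_b-\frac Zs\geq m_b-\varepsilon.
\]
By~\eqref{eq:thin}, the second moments of the terms of $S$ sum to at most
$(Z+1)m_b/\nu$. Apply~\eqref{eq:tail} with deviation
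$\varepsilon(m_b+1)$, whose square is at least $4\varepsilon^2m_b$. This
gives
\[
 \Prb[S<(1-\varepsilon)m_b-2\varepsilon]
 \leq\exp\Bigl(-\frac{2\varepsilon^2\nu}{Z+1}\Bigr)
 \leq\exp(-q^{1/16})\leq q^{-2}.
\]
If $m_b=0$, the event is empty and the bound is trivial.

Two targets lie in the same plane with probability at most
$q^2/Q=q^{-2}$. When they lie in distinct planes, their sets of blockers
are disjoint and $s_e(K)\leq\ee^{-S}$. Thus $s_e(K)\leq\phi(m_b)$ except
on lists of total probability at most $2q^{-2}$, and
\[
 \sum_{e\in K\cap\gamma}p_es_e(K)\leq\rho_\gamma\phi(m_b)+2\nu q^{-2}.
\]
If $\rho_\gamma\leq Z$, then $\rho_\gamma\phi(m_b)=z_\gamma\phi(m_b)$.
Otherwise $z_\gamma=Z$, and
$\min\{\Lambda,\rho_\gamma\phi(m_b)\}
\leq z_\gamma\min\{\Lambda/Z,\nu\phi(m_b)\}$. Both cases give the claim.
\end{proof}

\begin{lemma}\label{lem:telescope}
Uniformly over filters,
$\sum_{b=0}^{L-1}y_b\,g(m_b)\leq(1/\ee+o(1))L$.
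\end{lemma}

\begin{proof}
For large $q$, we have $\phi(m)\leq2\ee^{-m/2}$ on $[0,\infty)$.
Consequently $g$ is $q$-Lipschitz there, and $G(m)=\int_0^mg$ takes
values in $[0,q]$. The recurrence for $m_b$ gives
\[
 G(m_{b+1})-G(m_b)\geq\kappa(y_b-m_b)g(m_b)-\kappa^2q^3.
\]
Summing over $b$ and dividing by $\kappa$,
\[
 \sum_by_b\,g(m_b)\leq\sum_bm_b\,g(m_b)+\frac q\kappa+L\kappa q^3
 =\sum_bm_b\,g(m_b)+\frac{2L}q.
\]
It remains to bound $mg(m)$ for $m\geq0$. First,
$m\phi(m)\leq\ee^{2\varepsilon-1}/(1-\varepsilon)=1/\ee+o(1)$. Next,
$m\min\{\Lambda/Z,\nu\phi(m)\}$ is at most $4\Lambda\ln q/Z=o(1)$ when
$m\leq4\ln q$. For larger $m$, it is at most
$2\nu m\ee^{-m/2}\leq8\nu q^{-2}\ln q=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply~\eqref{eq:capped}, noting that $\sum_\gamma w_\gamma=L$. By
Lemmas~\ref{lem:plane} and~\ref{lem:telescope}, every algorithm has
\[
 \E\Bigl[\min_\pi\ALG(\pi)\Bigr]
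 \leq\Gamma+\frac{\ee L}{q^2}+\frac{2\nu L}{q^2}
 +\Bigl(\frac1\ee+o(1)\Bigr)\frac Ls
 =\Bigl(\frac1\ee+o(1)\Bigr)\frac Ls.
\]
Divide by the bound on $\EA$ in~\eqref{eq:ea} and use
$\nu s=(1-o(1))q$.
\end{proof}

\section{Correlated delegation}\label{sec:delegation}

We use the model of~\cite{ABHM26}. A principal with values $X$ announces
a \emph{menu}: a family of acceptable proposals, each consisting of a
feasible set and its principal values. The empty proposal is acceptable.
An agent sees $X$ and proposes an acceptable set maximizing its own
additive utility $Y$. The numbers $Y_e$ are strictly positive and may
depend on $X$ arbitrarily. The menu does not depend on $Y$ or its law.
Call a menu \emph{downward closed} if removing elements from an
acceptable proposal leaves it acceptable.

\begin{corollary}
For every $q$-matchoid, there is a deterministic downward-closed menu
that gives the principal at least $\alpha_q\EA$ in expectation, for every
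$Y$ and every choice of best responses. On the instances of
Theorems~\ref{thm:linear} and~\ref{thm:sharp}, no downward-closed menu
guarantees more than $(C/q)\E[\OPT]$ and $(1+o(1))\EA/(\ee q)$,
respectively.
\end{corollary}

\begin{proof}
Let the acceptable sets be the admissible sets of the deterministic
algorithm in Theorem~\ref{thm:alg}. Since $Y>0$, every best response is
maximal. The proof of that theorem bounds the least valuable maximal
admissible set, which gives the first claim.

Conversely, a downward-closed menu defines an online algorithm: accept an
element whenever the enlarged proposal is acceptable. In its worst order,
this algorithm returns a maximal acceptable set $S=S(X)$. Put $Y_e=1$ on
$S$ and $Y_e=1/(2|E|)$ elsewhere. Any other acceptable set omits an
element of $S$, so $S$ is the unique best response. The principal
therefore receives $\min_\pi\ALG(\pi)$, and the two theorems apply.
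\end{proof}

The second claim concerns downward-closed menus only. For other menus
under general constraints, see~\cite{BHKS25,ABHM26b}.

\end{document}
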